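\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}

\title[A short proof of Fick's law]{A short proof of Fick's law for the Lorentz model at low density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Basile, Nota, Pezzotti and Pulvirenti
on the dilute Lorentz gas in a slab between two reservoirs: the stationary
solution exists, is unique, converges to the linear profile and carries the
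current predicted by Fick's law. We compare the particle with a Markov flight
until it leaves the slab, and we use one explicit martingale in place of the
Hilbert expansions. The proof covers a wider range of densities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A system placed between two reservoirs at different densities is expected to
settle into a state with a steady flow of mass. The current $J$ and the density
$\rho$ should then be related by Fick's law
\begin{equation}\label{FL}
J\approx -D\nabla\rho .
\end{equation}
Deducing \eqref{FL} from Newtonian dynamics is a basic problem of nonequilibrium
statistical mechanics. It is difficult even for the Lorentz gas, where
independent particles move among fixed scatterers. Basile, Nota, Pezzotti and
Pulvirenti \cite{BNPP} solved it in a low density regime, and our purpose is to
give a simpler proof of their result.

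The system is a strip filled with randomly placed hard disks of radius $\ep$.
Particles enter from the two sides with densities $\rho_1$ and $\rho_2$. The mean
free path is of order $1/\eta_\ep$, where $\eta_\ep$ diverges slowly as
$\ep\to0$. A particle therefore has many collisions inside the strip, but it
seldom meets the same disk twice.

The proof in \cite{BNPP} passes through the time dependent linear Boltzmann
equation. A Hilbert expansion in $L^\infty$ gives its diffusive limit, which
yields the convergence of two Neumann series, one kinetic and one mechanical.
The series are compared term by term, by means of an extension of the dynamics
outside the strip and a case analysis of the memory effects. A second Hilbert
expansion, in $L^2$, identifies the profile and the current. The same scheme is
used in \cite{N} for weak coupling.

Here we follow the backward trajectory until it leaves the strip, and we rely on
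three facts. First, the Markov flight associated with the Boltzmann equation has
an explicit martingale, which controls its exit point and its number of
collisions. Second, every path without memory effects is at least as likely for
the mechanical system as for the flight. This inequality can be iterated without
loss, so it gives uniqueness and the error bound together. Third, each memory
effect confines one exponential flight time to a short interval. Thus a single
estimate handles recollisions, interferences and the boundary.

The tools have a long history. The change of variables behind the second fact,
and the idea of bounding the mechanical system from below, go back to Gallavotti
\cite{G} and are also used in \cite{BNPP}. Lutsko and T\'oth \cite{LT1,LT2}
compare the mechanical and Markov paths over long times in the whole space. Their
Green function bounds on recollisions are sharper than the union bound that is
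enough for us. Martingales built from correctors are standard in transport theory
\cite{BLP}, and the two moment identities that give the current are the flux
integral and the $K$-integral of radiative transfer \cite{Ch}. The steady state
of the Lorentz gas in a slab was studied in the kinetic limit in \cite{LS}. Exit
probabilities are used to study the steady states of related models in
\cite{CPSV,Le}.

Section \ref{sec:model} contains the model and the statements. In Section
\ref{sec:proofs} we deduce the theorems from three propositions, which are proved
in Sections \ref{sec:mart} and \ref{sec:kin}. The Appendix is not used in the
proofs. It shows that the stationarity equation of \cite{BNPP} has to be read at
a fixed time, which is also how it is solved there.

\section{The model and main results}\label{sec:model}

Let $\Lambda=(0,L)\times\R$ and fix $\mu>0$. The scatterers are disks of radius
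$\ep$, possibly overlapping. Their centers form a Poisson process in $\Lambda$ of
intensity
\[
\mu_\ep=\mu\,\eta_\ep/\ep .
\]
We write $\eta=\eta_\ep$ and set $\delta_\ep=\ep\,\eta^5|\log\ep|^3$.

\begin{assumption}\label{A1}
As $\ep\to0$, we have $\eta\to\infty$ and $\delta_\ep\to0$.
\end{assumption}

A particle has position $x=(x_1,x_2)$ and velocity $v=(v_1,v_2)\in S_1$. It moves
freely and is reflected elastically by the disks. We denote by $dv$ the uniform
\emph{probability} measure on $S_1$. Given $z=(x,v)\in\Lambda\times S_1$, let
$Z_s$, $s\ge0$, be the backward trajectory from $z$, frozen when it first reaches
$\partial\Lambda$. Let $\EE_\ep$ be the expectation over the scatterers,
conditioned on $x$ not being covered. As in \cite{BNPP}, the trajectory is defined
almost surely. For bounded measurable $g$ on $\overline\Lambda\times S_1$ we put
\[
F_tg(z)=\EE_\ep[g(Z_t)],
\]
with $F_tg=g$ on $\partial\Lambda\times S_1$. The reservoirs are described by the
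boundary value $f_B$, equal to $\rho_1$ for $x_1=0$ and to $\rho_2$ for $x_1=L$.
We may assume $0<\rho_1\le\rho_2$. The stationarity equation of \cite{BNPP} is
\begin{equation}\label{ST}
f=F_tf\quad\text{in }\Lambda\times S_1,\qquad
f=f_B\quad\text{on }\partial\Lambda\times S_1 .
\end{equation}
It makes sense in $L^\infty(\Lambda\times S_1)$: by Liouville's theorem, changing
$f$ on a null set of $\Lambda\times S_1$ changes $F_tf$ only on a null set.

The stationary solution of the heat equation with these boundary values is
\[
\varrho^S(x)=\rho_1+a\,x_1,\qquad a=\frac{\rho_2-\rho_1}{L}.
\]
In Sections \ref{sec:model}--\ref{sec:kin}, $C$ denotes constants that depend only
on $\mu,L,\rho_1,\rho_2$.

\begin{theorem}\label{th:1}
Under Assumption \ref{A1} there is $\ep_0>0$ such that, for all $\ep<\ep_0$ and
all $t>0$, equation \eqref{ST} has a unique solution
$f^S_\ep\in L^\infty(\Lambda\times S_1)$. It does not depend on $x_2$, it takes
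values in $[\rho_1,\rho_2]$, and
\begin{equation}\label{rate1}
\sup_{x\in\Lambda}\int_{S_1}|f^S_\ep(x,v)-\varrho^S(x)|\,dv
\le C\big(\eta^{-1}+\delta_\ep\big).
\end{equation}
In particular $f^S_\ep\to\varrho^S$ in $L^2((0,L)\times S_1)$ as $\ep\to0$,
uniformly in $t$.
\end{theorem}

\begin{remark}[The role of $t$]
In \cite{BNPP} equation \eqref{ST} is written for all $t\ge0$, and the solution is
constructed for $t=\eta_\ep$. The averaged operators $F_t$ do not form a
semigroup, so a solution for one value of $t$ need not be a solution for another.
Indeed, Proposition \ref{prop:app} shows that for $\rho_1\ne\rho_2$ no single
function solves \eqref{ST} for all $t$. Existence must therefore be understood for
each fixed $t$. Theorem \ref{th:1} gives it for every $t>0$, including
$t=\eta_\ep$, with bounds independent of $t$. Remark \ref{rk:true} treats the
state that is invariant at all times in each configuration of scatterers.
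\end{remark}

We turn to Fick's law. The stationary current and density are
\[
J^S_\ep(x)=\eta\int_{S_1}v\,f^S_\ep(x,v)\,dv,\qquad
\varrho^S_\ep(x)=\int_{S_1}f^S_\ep(x,v)\,dv .
\]
A collision with impact parameter $p\in[-1,1]$ changes the velocity $v$ into
\begin{equation}\label{scatt}
v'=v-2(\nu\cdot v)\nu=(2p^2-1)\,v-2p\sqrt{1-p^2}\;v^\perp,\qquad
\nu=\sqrt{1-p^2}\;v+p\,v^\perp,
\end{equation}
where $v^\perp=(-v_2,v_1)$. The linear Boltzmann operator
\[
\LL g(v)=\mu\int_{-1}^1\big[g(v')-g(v)\big]\,dp
\]
is symmetric in $L^2(S_1)$, and \eqref{scatt} gives $\LL v=-\frac{8\mu}{3}v$.
Hence the Green--Kubo coefficient is
\begin{equation}\label{GK}
D=\frac12\int_{S_1}v\cdot(-\LL)^{-1}v\,dv=\frac{3}{16\mu}.
\end{equation}

\begin{theorem}[Fick's law]\label{th:2}
Let $J^S=-D\nabla\varrho^S=(-Da,0)$. In the setting of Theorem \ref{th:1},
\begin{equation}\label{rate2}
\sup_{x\in\Lambda}|J^S_\ep(x)-J^S|\le C\big(\eta^{-1}+\eta\,\delta_\ep\big).
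\end{equation}
If $\eta\,\delta_\ep\to0$, then $J^S_\ep\to J^S$ uniformly, hence in $L^2(0,L)$,
and
\[
J^S_\ep+D\nabla_x\varrho^S_\ep\to0\quad\text{in }\mathcal D'(0,L).
\]
\end{theorem}

The hypotheses in \cite{BNPP} are $\ep^{1/2}\eta^5\to0$ for the profile and
$\ep^{1/2}\eta^6\to0$ for the current. They imply $\delta_\ep\to0$ and
$\eta\,\delta_\ep\to0$ respectively, because $\ep^{1/2}|\log\ep|^3\to0$.

\section{Proofs}\label{sec:proofs}

In this section we introduce the Markov flight, state three propositions about
it, and deduce the theorems. Throughout, $\ep$ is small and
\[
\lambda=2\ep\mu_\ep=2\mu\eta,\qquad \kappa=\tfrac43\lambda,\qquad
\text{so that}\quad \eta\LL v=-\kappa v .
\]

Let $\ell_0,\ell_1,\dots$ be exponential variables of rate $\lambda$ and let
$p_1,p_2,\dots$ be uniform on $[-1,1]$, all independent. Starting from
$(y_0,u_0)=z=(x,v)$, define $\nu_i$ and $u_i$ from $u_{i-1}$ and $p_i$ by
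\eqref{scatt}, and set
\[
y_{i}=y_{i-1}-\ell_{i-1}u_{i-1},\qquad c_i=y_i-\ep\,\nu_i\qquad(i\ge1).
\]
The backward \emph{flight} runs through the segments $[y_k,y_{k+1}]$ at unit
speed, with velocity variable $u_k$. At $y_i$ it bounces off an imaginary disk of
center $c_i$ and radius $\ep$. It is a Markov process with generator
\[
\GG=-v\cdot\nabla_x+\eta\LL .
\]
Let $\sigma$ be the first time it reaches $\partial\Lambda$, let $N$ be the number
of collisions before $\sigma$, and let $Y_s$ be its state at time
$\min(s,\sigma)$. We write $\bP_z$ and $\bE_z$ for probability and expectation.
The stationary solution of the Boltzmann equation is
\[
h(z)=\bE_z[f_B(Y_\sigma)] .
\]

\begin{proposition}\label{prop:flight}
The time $\sigma$ is almost surely finite, and there is an integer
$n\le C\eta^2|\log\ep|$ such that $\bP_z(N\ge n)\le\ep$ for all $z$. Moreover, at
every point,
\begin{equation}\label{hest}
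|h-\varrho^S|\le \frac C\eta,\qquad
\Big|\eta\int_{S_1}v\,h\,dv-J^S\Big|\le \frac C\eta .
\end{equation}
\end{proposition}

We call a piece of the flight \emph{regular} if, for each of its collisions, the
center $c_i$ lies in $\Lambda$ and the closed disk $\overline B(c_i,\ep)$ meets
the piece only at the instant of that collision. Any piece of a regular piece is
regular. Let $\RR$ be the event that the flight is regular on $[0,\sigma]$, and
put
\[
b(z)=1-\bP_z(\RR).
\]

\begin{proposition}\label{prop:comp}
For all $t>0$, $k\ge1$, $z\in\Lambda\times S_1$ and bounded measurable $g$,
\begin{equation}\label{comp}
\big|F_t^kg(z)-\bE_z[g(Y_{kt});\RR]\big|\le b(z)\sup|g| .
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:bad}
For $\ep$ sufficiently small,
\[
\sup_z b(z)\le\frac45,\qquad \sup_x\int_{S_1}b(x,v)\,dv\le C\delta_\ep .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:1}]
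Let $g_0$ be equal to $\rho_1$ inside the strip and to $f_B$ on the boundary. Then
$g_0\le F_tg_0\le\rho_2$. Hence $F_t^kg_0$ increases to a solution $f^S_\ep$ of
\eqref{ST}, with values in $[\rho_1,\rho_2]$. By translation invariance it does
not depend on $x_2$.

If $g$ is bounded and $g=F_tg$, letting $k\to\infty$ in \eqref{comp} gives
\begin{equation}\label{key}
\big|g(z)-\bE_z[g(Y_\sigma);\RR]\big|\le b(z)\sup|g| .
\end{equation}
If $g=F_tg$ holds almost everywhere, so does \eqref{key}. Let $g$ be the
difference of two solutions of \eqref{ST}, represented so that
$\sup|g|=\|g\|_\infty$. It vanishes on the boundary, so \eqref{key} gives
$\|g\|_\infty\le\frac45\|g\|_\infty$. This proves uniqueness.

Taking $g=f^S_\ep$ in \eqref{key} we obtain
\begin{equation}\label{fh}
|f^S_\ep-h|\le2\rho_2\,b .
\end{equation}
Now \eqref{rate1} follows from \eqref{hest} and Proposition \ref{prop:bad}. Since
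$|f^S_\ep-\varrho^S|\le\rho_2$, it implies convergence in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
By \eqref{fh} and Proposition \ref{prop:bad}, the current $J^S_\ep$ differs from
$\eta\int vh\,dv$ by at most $C\eta\,\delta_\ep$. Together with \eqref{hest} this
gives \eqref{rate2}. By \eqref{rate1}, $\varrho^S_\ep\to\varrho^S$ uniformly, so
$D\nabla_x\varrho^S_\ep\to-J^S$ in $\mathcal D'(0,L)$.
\end{proof}

\begin{remark}\label{rk:true}
Fix the scatterers and start with an empty strip. As time goes to infinity, the
density at $z$ tends to the value of $f_B$ at the exit point of the backward
trajectory, or to $0$ if there is no exit. This limit is invariant under the
dynamics at all times. Its average is $\lim_{t\to\infty}F_tg$, where $g=f_B$ on
the boundary and $g=0$ inside. By \eqref{comp} with $k=1$, the average satisfies
\eqref{fh}. Hence it also satisfies \eqref{rate1} and \eqref{rate2}.
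\end{remark}

\section{The martingale argument}\label{sec:mart}

We prove Proposition \ref{prop:flight}. Since $\eta\LL v_1=-\kappa v_1$, the
function
\[
\phi(x,v)=x_1-v_1/\kappa
\]
satisfies $\GG\phi=0$. It is bounded on the strip, so $\phi(Y_s)$ is a bounded
martingale.

\subsection{The number of collisions}
From $\GG\phi=0$ and \eqref{scatt},
\[
\GG(\phi^2)=\frac{\lambda}{2\kappa^2}\int_{-1}^1(v_1'-v_1)^2\,dp
=\frac{\lambda}{\kappa^2}\Big(\frac{32}{15}v_1^2+\frac{8}{15}v_2^2\Big)
\ge\frac{3}{10\lambda}.
\]
Dynkin's formula gives $\frac{3}{10\lambda}\bE_z\sigma\le(L+1/\kappa)^2$.
Collisions occur at rate $\lambda$, so
\[
\bE_zN=\lambda\,\bE_z\sigma\le C\eta^2 .
\]
By Markov's inequality there is a positive integer $m\le C\eta^2$ with
$\bP_z(N\ge m)\le\frac12$ for all $z$. Restarting the flight after every $m$
collisions, we get $\bP_z(N\ge km)\le2^{-k}$. It remains to take
$n=m\lceil\log_2(1/\ep)\rceil$.

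\subsection{The profile}
By optional stopping, $\rho_1+a\phi(z)=\bE_z[\rho_1+a\phi(Y_\sigma)]$. The
function $\rho_1+a\phi$ is everywhere within $a/\kappa$ of $\varrho^S$, and
$\varrho^S=f_B$ on the boundary. Therefore
\begin{equation}\label{prof}
|h-\varrho^S|\le 2a/\kappa .
\end{equation}

\subsection{The current}
The function $h$ does not depend on $x_2$. It is even in $v_2$ by reflection
symmetry, so $\int v_2h\,dv=0$. Let $v_1\neq0$, and let $s_*$ be the time at which
$x-sv$ reaches $\partial\Lambda$. Conditioning on the first collision,
\[
h(x,v)=e^{-\lambda s_*}f_B(x-s_*v,v)
+\frac\lambda2\int_0^{s_*}\!ds\,e^{-\lambda s}\int_{-1}^1\!dp\;h(x-sv,v').
\]
Thus $h$ is absolutely continuous in $x_1$, and $v_1\partial_{x_1}h=\eta\LL h$.
Set $j=\int v_1h\,dv$ and $K=\int v_1^2h\,dv$. Integrating the equation against
$1$ and $v_1$, and using the symmetry of $\LL$, we find
\[
j'=0,\qquad K'=-\kappa j .
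\]
So $j$ is constant and $K$ is affine on $(0,L)$. By \eqref{prof}, $K$ stays within
$a/\kappa$ of the affine function $\varrho^S/2$. Comparing the slopes,
\[
\Big|\kappa j+\frac a2\Big|\le\frac{2a}{\kappa L}.
\]
Multiplying by $\eta/\kappa=2D$ gives $|\eta j+Da|\le C/\eta$. This completes the
proof of \eqref{hest}. \qed

\section{The kinetic description}\label{sec:kin}

\subsection{Proof of Proposition \ref{prop:comp}}
Let $\RR_t$ be the event that the flight is regular on $[0,\min(t,\sigma)]$. We
first show that
\begin{equation}\label{dom}
F_tg(z)\ge\bE_z[g(Y_t);\RR_t]\qquad\text{for all }g\ge0 .
\end{equation}
Consider the regular paths $\gamma$ from $z$ that are stopped at time $t$ or on
$\partial\Lambda$, whichever comes first, and have exactly $m\ge0$ collisions. We
parametrize them by $(\ell_0,p_1,\dots,\ell_{m-1},p_m)$. In these variables the
law of the flight has density
\begin{equation}\label{dens}
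(\lambda/2)^m e^{-\lambda|\gamma|},
\end{equation}
where $|\gamma|$ is the length of $\gamma$.

By regularity, the centers $c_1,\dots,c_m$ are distinct points of
$\Lambda\setminus\overline B(x,\ep)$, and $\gamma$ is the mechanical trajectory
among these $m$ disks. So the map from the parameters to $(c_1,\dots,c_m)$ is
injective. Its Jacobian matrix is block triangular, with
$|\det\partial c_i/\partial(\ell_{i-1},p_i)|=\ep$.

The mechanical particle follows $\gamma$ whenever the configuration contains
$c_1,\dots,c_m$ and no other center lies within $\ep$ of $\gamma$. A segment of
length $\ell$ adds an area of at most $2\ep\ell$ to the $\ep$-neighborhood of the
path that precedes it. Hence the part of the $\ep$-neighborhood of $\gamma$
outside $B(x,\ep)$ has area at most $2\ep|\gamma|$. It is free of centers with
probability at least $e^{-2\ep\mu_\ep|\gamma|}=e^{-\lambda|\gamma|}$.

We now use Mecke's formula \cite[Chapter 4]{LP}. For a Poisson process $\omega$ of
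intensity $\mu_\ep$ on a set $U$, and for $G\ge0$, it reads
\[
\EE\sum_{c_1,\dots,c_m\in\omega\ \text{distinct}}
G\big(c_1,\dots,c_m;\,\omega\setminus\{c_1,\dots,c_m\}\big)
=\mu_\ep^m\int_{U^m}\EE\,G(c_1,\dots,c_m;\omega)\,dc .
\]
Here $U=\Lambda\setminus B(x,\ep)$. A configuration determines its trajectory, so
it is counted at most once. Thus, on regular paths, the law of the mechanical
trajectory dominates the measure with density
$(\mu_\ep\ep)^me^{-\lambda|\gamma|}$. This is exactly \eqref{dens}, and summing
over $m$ proves \eqref{dom}.

On $\RR$, the flight is regular in each time interval $[it,(i+1)t]$. Iterating
\eqref{dom} and using the Markov property of the flight, we get
\[
F_t^kg(z)\ge\bE_z[g(Y_{kt});\RR]\qquad\text{for all }g\ge0 .
\]
The difference of the two sides is therefore the integral of $g$ against a
nonnegative measure. Taking $g=1$ shows that its mass is $b(z)$, and \eqref{comp}
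follows. \qed

\subsection{Proof of Proposition \ref{prop:bad} (the pathological events)}
The density of each $\ell_j$ is at most $\lambda$. So, if the pair $(A,\alpha)$ is
independent of $\ell_j$, then
\begin{equation}\label{one}
\bP_z\big(|A+\ell_j\sin\alpha|\le\ep\big)
\le\bE_z\min\Big(1,\frac{2\lambda\ep}{|\sin\alpha|}\Big).
\end{equation}
If moreover the angle $\alpha$ has density at most $\frac14$ on $(0,2\pi)$, this is
bounded by
\[
q:=\frac14\int_0^{2\pi}\min\Big(1,\frac{2\lambda\ep}{|\sin\alpha|}\Big)d\alpha
\le C\ep\,\eta\,|\log\ep| .
\]
By \eqref{scatt}, $u_i$ is obtained by rotating $u_{i-1}$ through the angle
$\theta_i\in(0,2\pi)$ given by $p_i=-\cos(\theta_i/2)$. This angle has density
$\frac14\sin(\theta/2)\le\frac14$. Note also that the vectors $u_i$ and $\nu_i$ are
independent of all the lengths $\ell_j$.

Take $n$ from Proposition \ref{prop:flight}. The disk $\overline B(c_i,\ep)$ meets
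the two segments adjacent to $y_i$ only at $y_i$. Hence, if $N<n$ and $\RR$ fails,
one of the following events occurs for some $1\le i<n$ and $0\le k<n$.

\smallskip
(i) \emph{The disk $\overline B(c_i,\ep)$ meets $[y_k,y_{k+1}]$, with
$k\notin\{i-1,i\}$.} This covers both recollisions and interferences. It implies
\[
|(c_i-y_k)\cdot u_k^\perp|\le\ep .
\]
Let $j=k-1$ if $k>i$, and $j=k+1$ if $k<i-1$. The segment $[y_j,y_{j+1}]$ is part
of the path between $y_i$ and $y_k$, and it is adjacent to $[y_k,y_{k+1}]$.
Therefore
\[
(c_i-y_k)\cdot u_k^\perp=A\pm\ell_j\sin\theta_{\max(j,k)},
\]
where $A$ does not involve $\ell_j$. By \eqref{one} the probability is at most $q$.

\smallskip
(ii) \emph{$y_i\in\Lambda$ and $c_i\notin\Lambda$, with $i\ge2$.} Put $e=(1,0)$.
Then
\[
y_i\cdot e=y_{i-1}\cdot e-\ell_{i-1}\,u_{i-1}\cdot e
\]
is within $\ep$ of $0$ or of $L$. The direction of $u_{i-1}$ has density at most
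$\frac14$. By \eqref{one} the probability is at most $2q$.

\smallskip
(iii) \emph{$y_1\in\Lambda$ and $c_1\notin\Lambda$.} Call this probability
$b_1(z)$. Now the direction $u_0=v$ is not random, and \eqref{one} gives
$b_1\le2\min(1,2\lambda\ep/|v_1|)$. Hence $\int b_1\,dv\le2q$.

We also have $b_1\le\frac34$. For $|v_1|\ge\frac12$ this follows from
$b_1\le8\lambda\ep$. For $|v_1|<\frac12$ and $|p_1|\ge\frac12$, the number
$\nu_1\cdot e=\sqrt{1-p_1^2}\,v_1-p_1v_2$ has the sign of $-p_1v_2$. So each sign
has probability at least $\frac14$, independently of $y_1$. One of the two signs
displaces $c_1$ from $y_1$ towards the middle of the strip, and then
$y_1\in\Lambda$ implies $c_1\in\Lambda$.

\smallskip
Adding the contributions,
\[
b\le\ep+(n^2+2n)\,q+b_1\le C\delta_\ep+b_1 .
\]
Since $q\le C\delta_\ep$ and $\delta_\ep\to0$, both claims follow. \qed

\appendix
\section{The time in the stationarity equation}

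\begin{proposition}\label{prop:app}
Let $\rho_1<\rho_2$, $\eta\to\infty$ and $\eta\,\delta_\ep\to0$. For $\ep$
sufficiently small, no $f\in L^\infty(\Lambda\times S_1)$ solves \eqref{ST} for all
$t>0$ simultaneously.
\end{proposition}

\begin{proof}
Suppose that $f$ does. By \eqref{rate2} we may fix $\ep$ so small that
$\int v_1f\,dv<0$ throughout the strip. We let $t\to0$, with constants that now
depend on $\ep$. We work at distance at least $L/4$ from $\partial\Lambda$, where
for small $t$ both dynamics coincide with those in the whole plane. Let $V_t$ be
the velocity of the mechanical particle. By rotation and reflection symmetry,
$\EE_\ep V_t=\Gamma(t)v$ for a scalar function $\Gamma$. For the flight, the
corresponding function is $e^{-\kappa t}$.

\smallskip
\emph{Step 1: the hypothesis forces $\Gamma(t)=e^{-\kappa t}+O(t^3)$.}
Put $S_tg(z)=\bE_z[g(Y_t)]$. Paths with at most one collision are regular. So, by
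\eqref{dom}, the laws of $Z_t$ and $Y_t$ differ by $O(t^2)$ in total variation.
Since $S_t$ is a semigroup and $f=F_{t/k}f$,
\[
S_tf-f=\sum_{i<k}S_{it/k}\,(S_{t/k}-F_{t/k})f=O(t^2/k)
\]
for every $k$. Hence $S_tf=f=F_tf$ in the middle third of the strip.

Let $\psi(x,v)=\zeta(x)v_1$, where $\zeta\ge0$ is smooth, nonzero and compactly
supported in the middle third. Since $\zeta$ varies by $O(t)$ along a path, the
total variation bound gives
\[
(F_t-S_t)\psi=\big(\Gamma(t)-e^{-\kappa t}\big)\psi+O(t^3),
\]
where the error is supported in a fixed compact set. The adjoints of $F_t$ and
$S_t$ are obtained by conjugating with $v\mapsto-v$. For $F_t$ this follows from
Liouville's theorem and reversibility, since the probability that $x$ is uncovered
is constant in our region. Therefore
\[
0=\int\psi\,(F_t-S_t)f=\big(\Gamma(t)-e^{-\kappa t}\big)\int\psi f+O(t^3).
\]
Since $\int\psi f<0$, the claim follows.

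\smallskip
\emph{Step 2: the actual expansion of $\Gamma$.}
By reversibility we may run time forward. Let $\Delta_i$ be the velocity jumps in
$(0,t]$, so that $1-\Gamma(t)=\EE_\ep\sum_i\Delta_i\cdot V_t$. The Liouville measure
is the product of time and the collision measure, and the mean collision rate is
$\lambda$. Hence
\[
1-\Gamma(t)=\lambda\int_0^t\EE^*[\Delta_0\cdot V_s]\,ds .
\]
Under $\EE^*$ the particle has just bounced off a disk at $x$, with jump
$\Delta_0$. Its velocity $V_0$ makes an angle $\alpha\in(0,\pi)$ with the tangent,
of density $\frac12\sin\alpha$. By Mecke's formula the other centers are Poisson
outside $B(x,\ep)$. In particular
$\EE^*[\Delta_0\cdot V_0]=\EE^*[2\sin^2\alpha]=\frac43$.

If no other disk comes within distance $s$ of $x$, then $V_s=V_0$. Two or more do
so with probability $O(s^2)$. If exactly one does, we magnify space and time by
$1/s$. As $s\to0$ the two disks converge to half-planes, which bound a wedge. Let
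$\beta\in(0,\pi)$ be its opening, let $r$ be the distance from the particle to the
vertex, and measure $\alpha$ from the direction of the vertex. The second wall is
at distance $r\sin\beta$, and the vertex can be on either side of the particle. So,
to leading order, the wedges have intensity
$2s\,\ep\mu_\ep\sin\beta\,dr\,d\beta=s\lambda\sin\beta\,dr\,d\beta$.

Unfolding the wedge shows that an $m$-th further collision takes place if and only
if $\alpha+m\beta<\pi$. It occurs at time $r\sin(m\beta)/\sin(\alpha+m\beta)$, and
\[
\Delta_0\cdot\Delta_m=4\sin\alpha\,\sin(\alpha+m\beta)\,w_m(\beta),\qquad
w_m(\beta)=\begin{cases}1,&m\text{ even},\\-\cos\beta,&m\text{ odd}.\end{cases}
\]
For almost every $(\alpha,\beta,r)$ there are finitely many collisions. They are
transversal, and they avoid the vertex and the time $1$. So the final velocity
converges to the one in the wedge. By bounded convergence, and after integrating
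in $r$,
\[
\lim_{s\to0}\frac1s\,\EE^*[\Delta_0\cdot(V_s-V_0)]=2\lambda\sum_{m\ge1}I_m ,
\]
where, with $\theta=m\beta$,
\[
I_m=\int_0^\pi W(\theta)\,\frac1m\sin\frac\theta m\;w_m\Big(\frac\theta m\Big)\,d\theta,
\qquad
W(\theta)=\frac1{\sin\theta}\int_0^{\pi-\theta}\!\sin^2\alpha\,\sin^2(\alpha+\theta)\,d\alpha .
\]
The series converges absolutely, because $\theta W(\theta)$ is bounded. We have
$I_1=-\frac12\big(\int_0^\pi\sin^3\alpha\,d\alpha\big)^2=-\frac89$, so
$2\lambda^2I_1=-\kappa^2$. It follows that
\[
e^{-\kappa t}-\Gamma(t)=\lambda^2t^2\sum_{m\ge2}I_m+o(t^2).
\]
For $m\ge2$ and $0<\theta<\pi$, the numbers $\frac1m\sin\frac\theta m$ are positive
and strictly decreasing in $m$. Hence $I_{2k}+I_{2k+1}>0$ for all $k\ge1$, and the
sum is positive. This contradicts Step 1.
\end{proof}

\end{document}
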